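\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Primitive decompositions of Johnson graphs:\\ a local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the edges of a graph is a \emph{primitive decomposition} if a group of automorphisms permutes its parts primitively. Devillers, Giudici, Li and Praeger classified these decompositions for arc-transitive groups on Johnson graphs. We give a short, computer-free proof of their main theorem by examining one part at one vertex.
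\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph $\Gamma$ is a partition $\P$ of its edges into two or more sets, called \emph{divisors}. We view a set of edges as a graph without isolated vertices. If $G\leqslant\Aut(\Gamma)$ permutes the divisors transitively or primitively, then $\P$ is called \emph{$G$-transitive} or \emph{$G$-primitive}, respectively. For the general theory see Giudici, Li and Praeger \cite{GLP}. Complete graphs with an arc-transitive group were treated by Sibley \cite{sibley}.

Let $X$ be an $n$-set. The vertices of the \emph{Johnson graph} $J(n,k)$ are the $k$-subsets of $X$, and two of them are joined when their union has $k+1$ points. If $n=2k$, complementation is an automorphism, denoted by $\tau$. Cuaresma, Giudici and Praeger \cite{CGP} found the transitive decompositions of $J(n,k)$ in which the kernel of the action on divisors is vertex-transitive. Devillers, Giudici, Li and Praeger then obtained the following result \cite[Theorem 1.1]{DGLP}, of which this paper gives a new proof. The unions in its statement are vertex-disjoint.

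\begin{theorem}\label{thm:main}
Suppose that $2\leq k\leq n/2$, that $G$ is an arc-transitive group of automorphisms of $\Gamma=J(n,k)$, and that $\P$ is a $G$-primitive decomposition of $\Gamma$. Then at least one of the following is true.
\begin{enumerate}
\item Each divisor is a matching or a union of cycles.
\item Each divisor is a union of copies of $K_{n-k+1}$, of $K_{k+1}$ or of $K_3$.
\item $\Gamma$, $G$ and $\P$ are as in a row of Table~\ref{tab:main}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The decompositions in Theorem \ref{thm:main}(3)}\label{tab:main}
\begin{tabular}{|llll|}
\hline
$\Gamma$ & $G$ & Divisor & Construction\\
\hline\hline
$J(6,3)$ & $A_6$, $\la A_6,(1,2)\tau\ra$ & Petersen graph & \ref{con:petersen}\\
$J(12,4)$ & $M_{12}$ & $2J(6,4)$ & \ref{con:basic}(2)\\
$J(12,4)$ & $M_{12}$ & $\Sigma$ & \ref{con:small}(1)\\
$J(24,4)$ & $M_{24}$ & $J(8,4)$ & \ref{con:basic}(2)\\
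$J(23,3)$ & $M_{23}$ & $J(7,3)$ & \ref{con:basic}(2)\\
$J(11,3)$ & $M_{11}$ & $J(5,3)\cong J(5,2)$ & \ref{con:basic}(2)\\
$J(11,3)$ & $M_{11}$ & 2 Petersen graphs & \ref{con:small}(3)\\
$J(11,3)$ & $M_{11}$ & 11 Petersen graphs & \ref{con:small}(3)\\
$J(11,3)$ & $M_{11}$ & $\Pi$ & \ref{con:small}(2)\\
$J(9,3)$ & $\PGammaL(2,8)$ & $\PSL(2,8)$-orbit & \ref{con:basic}(3)\\
$J(9,3)$ & $\PGammaL(2,8)$ & Heawood graph & \ref{con:heawood}\\
$J(22,2)$ & $M_{22}$, $\Aut(M_{22})$ & $J(6,2)$ & \ref{con:basic}(2)\\
$J(2^d,2)$, $d\geq3$ & $\AGL(d,2)$ & $2^{d-2}K_{2,2,2}$ & \ref{con:basic}(2)\\
$J(16,2)$ & $C_2^4\rtimes A_7$ & $4K_{2,2,2}$ & \ref{con:basic}(2)\\
$J(q+1,2)$ & 3-transitive, & $J(q_0+1,2)$, & \ref{con:basic}(2)\\
 & in $\PGammaL(2,q)$ & $q=q_0^r$, $r$ prime & \\
$J(q+1,2)$, & 3-transitive, & $\PSL(2,q)$-orbit & \ref{con:basic}(3)\\
$q\equiv1\pmod4$ & in $\PGammaL(2,q)$ & & \\
\hline
\end{tabular}
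\end{table}

The proof in \cite{DGLP}, the only earlier one we know of, finds every maximal subgroup of $G$ containing an edge stabiliser. It uses lists of maximal subgroups of the Mathieu groups and of the groups with socle $\PSL(2,q)$, the classes of complements in the affine groups, and several {\sc Magma} calculations. It also enumerates the individual decompositions falling under (1) and (2). That enumeration is not part of Theorem~\ref{thm:main}, and we do not repeat it.

We work instead in a vertex stabiliser. The neighbours of a vertex form a $k\times(n-k)$ grid. A divisor picks out a block of imprimitivity in this grid, and the block determines the components of the divisor. Blocks of size at most two give (1), while rows and columns give (2), so these cases need no further study. If $G$ is $(k+2)$-transitive there are no other proper blocks, and the same argument confines the remaining blocks for the large Mathieu groups and the affine groups. The case of $M_{11}$ on $J(11,3)$ rests on the overgroups of a transposition in $S_4$, and $M_{12}$ on $J(12,4)$ follows by deleting a row. For the projective groups on $J(q+1,2)$, valency at least three forces a translation into the divisor stabiliser, so all these groups can be handled together.

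The examples in Table~\ref{tab:main}, and the description of divisors by overgroups of an edge stabiliser, are taken from \cite{DGLP}. The graphs $\Sigma$ and $\Pi$, and the relation between them, are studied in \cite{tower}. No result of either paper is assumed here. The external results we use are stated in Section~\ref{sec:groups}. As in \cite{DGLP}, they include the list of 3-transitive groups, which depends on the classification of finite simple groups.

\section{General constructions}

By a \emph{block} we always mean a block of imprimitivity, possibly a trivial one. In a transitive action, the blocks containing a given point correspond to the overgroups of its stabiliser, and inclusions and indices are preserved. A nonempty intersection of two blocks is a block whose size divides the size of each. Consequently
\begin{equation}\label{eq:half}
\text{a block containing more than half of another block contains all of it.}
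\end{equation}

Let $G$ be arc-transitive on a finite connected graph $\Gamma$. We call a block for $G$ on the edge set $E\Gamma$ a \emph{$G$-tile}, or just a \emph{tile}. The images of a tile partition $E\Gamma$, and the divisors of the $G$-primitive decompositions are exactly the maximal proper tiles. Write $Q(A)$ for the set of neighbours of a vertex $A$ in a graph $Q$. We begin with an elementary observation.

\begin{lemma}\label{lem:local}
Let $P$ and $Q$ be tiles containing the edge $\{A,B\}$.
\begin{enumerate}
\item $G_P$ is arc-transitive on $P$, and $P(A)$ is a block for $G_A$ on $\Gamma(A)$ with stabiliser $G_P\cap G_A$. Every component of $P$ is a tile.
\item If $Q$ is connected and $Q(A)\subseteq P(A)$, then $Q\subseteq P$ and $G_Q\leqslant G_P$. If moreover $Q(A)=P(A)$, then $P$ has $|G_P:G_Q|$ components, each an image of $Q$.
\end{enumerate}
In particular, $P(A)\neq\Gamma(A)$ if $P$ is a proper tile.
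\end{lemma}

\begin{proof}
An element of $G$ that maps one edge of $P$ into $P$ fixes $P$ and permutes its components. This gives (1).

For (2), let $\{A',B'\}$ be an edge of both $P$ and $Q$. An element taking $(A,B)$ to $(A',B')$ fixes both tiles, so $Q(A')\subseteq P(A')$. Since $Q$ is connected, it follows that $Q\subseteq P$, and hence $G_Q\leqslant G_P$. If the valencies agree then $Q$ is a component of $P$. For the last assertion take $Q=E\Gamma$.
\end{proof}

From now on $\Gamma=J(n,k)$ with $2\leq k\leq n/2$. For $W\subseteq X$, let $J(W,k)$ be the subgraph induced on the $k$-subsets of $W$, and let $G_W$ and $G_{(W)}$ be the setwise and pointwise stabilisers of $W$. A \emph{Steiner system} $S(t,l,n)$ is a family of $l$-subsets of $X$, here called \emph{circles}, such that every $t$-subset lies in exactly one circle.

\begin{construction}\label{con:basic}
Let $G\leqslant S_n$ be arc-transitive on $\Gamma$.
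\begin{enumerate}
\item For a $(k-1)$-set $Y$, let $Q_Y\cong K_{n-k+1}$ be the clique on the vertices containing $Y$. These cliques partition $E\Gamma$, so they are tiles. The same holds for the cliques $J(U,k)\cong K_{k+1}$ with $|U|=k+1$.

\item If $G$ preserves an $S(k+1,l,n)$, then the graphs $J(W,k)$, for $W$ a circle, partition $E\Gamma$ and are tiles. Their union over one class of a $G$-invariant partition of the circles is also a tile. Complementary pairs of circles in $S(5,6,12)$ give $2J(6,4)$. Parallel classes of affine planes in $\GF(2)^d$ give $2^{d-2}J(4,2)=2^{d-2}K_{2,2,2}$.

\item The orbits on $E\Gamma$ of a normal subgroup of $G$ are tiles.

\item Suppose that $L\leqslant G$ preserves a set $Q$ of edges and that $|G:L|\,|Q|=|E\Gamma|$. The images of $Q$ cover $E\Gamma$, and there are at most $|G:L|$ of them. Hence $Q$ is a tile with stabiliser $L$.
\end{enumerate}
\end{construction}

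The following notation is used throughout. Fix an edge $e=\{A,B\}$ and write
\[
Y=A\cap B,\qquad A=Y\cup\{a\},\qquad B=Y\cup\{b\}.
\]
Identify $\Gamma(A)$ with the grid $A\times(X\setminus A)$, where the \emph{cell} $(x,y)$ stands for $(A\setminus\{x\})\cup\{y\}$. The row and the column through $B=(a,b)$ are
\[
R=\{a\}\times(X\setminus A),\qquad C=A\times\{b\}.
\]
They are the neighbourhoods of $A$ in $Q_Y$ and $J(A\cup B,k)$. When $G\leqslant S_n$, all rows and columns are blocks for $G_A$.

\begin{lemma}\label{lem:confine}
Let $G\leqslant S_n$ be $(k+1)$-transitive, and let $D\neq\Gamma(A)$ be a block for $G_A$ containing $B$.
\begin{enumerate}
\item Suppose that $A\cup B\subseteq W\subseteq X$, that $G_{(W)}$ is transitive on $X\setminus W$, and that $|X\setminus W|>|W\setminus A|$. Then $D=R$ or $D\subseteq A\times(W\setminus A)$.
\item If $G$ is $(k+2)$-transitive and $n\geq k+3$, then $D$ is $\{B\}$, $R$ or $C$.
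\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_{A,B}$ fixes $D$ and is transitive on $Y$. In (1) it contains $G_{(W)}$. So if $D$ has a cell $(x,y)$ with $y\notin W$, then $D$ contains $\{x\}\times(X\setminus W)$. By \eqref{eq:half}, $D$ contains a row, and is therefore a union of rows. As $G_{A,B}$ is transitive on the rows other than $R$, we get $D=R$.

For (2), take $W=A\cup B$. If $D\neq R$ then $D\subseteq C$, and $G_{A,B}$ is transitive on $C\setminus\{B\}$.
\end{proof}

Given a $G$-primitive decomposition $\P$ with $G$ arc-transitive, we write $P$ for the divisor containing $e$, and put
\[
H=G_P,\qquad D=P(A).
\]
Thus $H$ is a maximal subgroup of $G$ containing $G_e$, and the valency $|D|$ is a proper divisor of $k(n-k)$. We call $\P$ \emph{exceptional} if $|D|\geq3$ and $D\neq R,C$. Our task is to show that exceptional decompositions appear in Table~\ref{tab:main}. Note that if $G\leqslant S_n$, then the rows that meet $D$ all meet it in the same number of cells, because $H_A$ is transitive on $D$.

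\section{Groups}\label{sec:groups}

We have $\Aut(\Gamma)=S_n$ if $n>2k$, and $\Aut(\Gamma)=S_n\times\la\tau\ra$ if $n=2k$ \cite[Theorem 9.1.2]{BCN}. We also quote the next three results.

\begin{theorem}[{see \cite[Sections 7.3 and 7.4]{Cameron}}]\label{thm:list}
A $3$-transitive group $G$ of degree $n\geq5$ that does not contain $A_n$ is one of the following:
\begin{enumerate}
\item $M_n$ with $n\in\{11,12,22,23,24\}$, $\Aut(M_{22})$ with $n=22$, or $M_{11}$ with $n=12$;
\item $\AGL(d,2)$ with $n=2^d\geq8$, or $C_2^4\rtimes A_7$ with $n=16$;
\item a group with $\PSL(2,q)\leqslant G\leqslant\PGammaL(2,q)$, on the $q+1$ points of the projective line.
\end{enumerate}
\end{theorem}

The groups in (2) preserve the $S(3,4,n)$ of affine planes. For a subfield $\GF(q_0)$ of $\GF(q)$, the groups in (3) preserve the $S(3,q_0+1,q+1)$ of \emph{sublines}, that is, of $\PGL(2,q)$-images of $\GF(q_0)\cup\{\infty\}$.

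\begin{lemma}[{see \cite{atlas} and \cite[Chapter 6]{DM}}]\label{lem:mathieu}
The Mathieu groups are simple and have the following properties.
\begin{enumerate}
\item Let $k\in\{2,3,4\}$ and $G=M_{20+k}$, or let $k=2$ and $G=\Aut(M_{22})$. Then $G$ is $(k+1)$-transitive, preserves an $S(k+1,k+4,20+k)$, and is primitive on its circles. For a circle $W$, the group $G_W$ induces at least $A_{k+4}$ on $W$, and $G_{(W)}$ is transitive on the other $16$ points. The stabiliser of a $(k-1)$-set is $2$-transitive on the $21$ circles containing that set.

\item $M_{11}$ is sharply $4$-transitive and preserves an $S(4,5,11)$. The stabiliser of a $3$-set is isomorphic to $\GL(2,3)$. The stabiliser of a circle is $S_5$, acting as $\PGL(2,5)$ on the other six points. A transitive action of $M_{11}$ of degree $12$ is $3$-transitive, with one- and two-point stabilisers $\PSL(2,11)$ and $A_5$. The latter is primitive on the other ten points.

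\item $M_{12}$ is sharply $5$-transitive, has point stabiliser $M_{11}$, and preserves an $S(5,6,12)$ in which the complement of a circle is a circle. It has a $3$-transitive subgroup isomorphic to $M_{11}$. This subgroup has an orbit of length $165$ on $4$-sets, formed by the fixed-point sets of its involutions.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite{dickson}; see \cite[Theorems A and B]{faber} for the conjugacy statements}]\label{thm:dickson}
Let $q$ be a power of a prime $p$, and let $K\leqslant\PSL(2,q)$ have order divisible by $p$. Then, up to conjugacy in $\PGL(2,q)$, one of the following holds:
\begin{enumerate}
\item $K$ fixes a point of the projective line;
\item $p=2$ and $K$ is dihedral of order $2m$ with $m>1$ odd;
\item $K=\PSL(2,q_0)$ or $\PGL(2,q_0)$ for a subfield $\GF(q_0)$ with $q_0>2$;
\item $\GF(9)\subseteq\GF(q)$ and $K$ is a subgroup $A_5$ of $\PSL(2,9)$.
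\end{enumerate}
\end{theorem}

Finally we need three classical facts. A group of degree $m$ that is \emph{$j$-homogeneous} (transitive on $j$-sets), where $j\leq m/2$, is $i$-homogeneous for all $i\leq j$ \cite{LW}. A primitive group of degree $m$ containing a cycle of prime length $p\leq m-3$ contains $A_m$ (Jordan; see \cite[Theorem 13.9]{wielandt}). For $k\geq4$ there is a prime $p$ with $k<p\leq 2k-3$ (Bertrand's postulate).

We can now list the candidates for $G$. This list is also obtained in \cite[Section 3]{DGLP}. The use of a large prime at the end of our proof is the classical argument for set-transitive groups \cite{BP}.

\begin{proposition}\label{prop:groups}
Let $n\geq5$ and let $G$ be arc-transitive on $\Gamma$. Then either $A_n\leqslant G$, or $G\leqslant S_n$ and one of the following holds:
\begin{enumerate}
\item $k=2$ and $G$ is as in Theorem~\ref{thm:list};
\item $k=3$, and $G=M_n$ with $n\in\{11,12,23,24\}$ or $G=\PGammaL(2,8)$ with $n=9$;
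\item $k=4$ and $G=M_n$ with $n\in\{12,24\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $G\leqslant S_n$ with $A_n\not\leqslant G$. Arcs correspond to triples $(a,b,Y)$. So $G$ is 2-transitive, and $G_{a,b}$ is $(k-1)$-homogeneous on the remaining $n-2\geq2(k-1)$ points. Hence $G_{a,b}$ is $j$-homogeneous there for all $j\leq k-1$. In particular $G$ is 3-transitive, and $G$ is $j$-homogeneous for all $j\leq k+1$.

A group preserving an $S(t,l,n)$ with $t<l<n$ is not $(t+1)$-homogeneous, so for such a group $k<t$. This deals with all groups in Theorem~\ref{thm:list} except $M_{11}$ of degree 12 and the projective groups. If $k\geq3$ then $\binom{n-2}{2}$ divides $|G_{a,b}|$. For $M_{11}$ of degree 12 this fails, as $45\nmid60$. For a projective group with $q=p^f\geq5$, the order of $G_{a,b}$ divides $(q-1)f$, so $q-2$ divides $2f$. This forces $q=8$ and $|G_{a,b}|=21$, that is, $G=\PGammaL(2,8)$.

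Now let $G\not\leqslant S_n$, so that $n=2k\geq6$ and $G^+=G\cap S_n$ has index 2 in $G$. If $G^+$ had two orbits on vertices, then by connectivity and edge-transitivity every edge would join them. But $\Gamma$ contains triangles. So $G^+$ is vertex-transitive, and $|G_A:G^+_A|=2$. If $k=3$, the valency 9 is odd, so $G^+$ is arc-transitive and contains $A_6$ by the first part. If $k\geq4$, choose a prime $p$ with $k<p\leq n-3$. It divides $\binom{2k}{k}$, and hence $|G^+|$, so $G^+$ contains a $p$-cycle. Being $k$-homogeneous, $G^+$ is transitive on $X$, and it is primitive since $p>n/2$. By Jordan's theorem, $A_n\leqslant G^+$.
\end{proof}

\section{Alternating and symmetric groups}

\begin{construction}\label{con:petersen}
The 2-transitive subgroup $\PSL(2,5)\cong A_5$ of $A_6$ has two orbits of length 10 on triples. Each pair of points lies in two triples of a given orbit, so the orbit induces a cubic subgraph $Q$ of $J(6,3)$. The only transitive action of $A_5$ of degree 10 is that on the pairs from a 5-set, so $Q$ is the Petersen graph. Since $J(6,3)$ has $90=6\cdot15$ edges, Construction~\ref{con:basic}(4) shows that $Q$ is an $A_6$-tile with stabiliser $\PSL(2,5)$.
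\end{construction}

\begin{proposition}\label{prop:alt}
Let $n\geq5$ and $A_n\leqslant G$. If $\P$ is exceptional, then $\Gamma=J(6,3)$, the divisors are as in Construction~\ref{con:petersen}, and $G$ is $A_6$ or $\la A_6,(1,2)\tau\ra$.
\end{proposition}

\begin{proof}
The group $A_n$ is arc-transitive and $P$ is an $A_n$-tile. If $n\geq k+4$, then Lemma~\ref{lem:confine}(2), applied to $A_n$, shows that $\P$ is not exceptional. If $(n,k)=(5,2)$ then $|D|=3$. Three cells cannot be shared equally between two rows, so $D=R$.

There remains $(n,k)=(6,3)$, with $|D|=3$. Take $A=\{1,2,3\}$ and $B=\{2,3,4\}$. The group $\la(1,2,3),(4,5,6)\ra$ is regular on the grid, so $D$ is the orbit of $B$ under one of its four subgroups of order 3. Thus $D$ is one of the two diagonals
\[
\{(1,4),(2,5),(3,6)\},\qquad \{(1,4),(2,6),(3,5)\}.
\]
The same is true of $Q(A)$, for a Petersen tile $Q$ through $e$. The transposition $(2,3)$ interchanges the diagonals, so we may choose $Q$ with $Q(A)=D$. Then $Q\subseteq P$, and $P=Q$ because $\PSL(2,5)$ is maximal in $A_6$.

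Both $(2,3)$ and $\sigma=(1,4)(2,5)(3,6)\tau$ normalise $A_6$ and fix $A$ and $B$. The first moves $D$. The second transposes the grid, so it fixes $D$, and hence fixes $P$ by Lemma~\ref{lem:local}. The stabiliser of $\P$ in $S_6\times\la\tau\ra$ is therefore $\la A_6,\sigma\ra=\la A_6,(1,2)\tau\ra$.
\end{proof}

\section{The large Mathieu groups}

One argument covers the three large Steiner systems. The choice of $W'$ below is a standard device from the theory of Jordan groups; compare \cite[Section 7.4]{DM}.

\begin{proposition}\label{prop:large}
Let $G$ and $k$ be as in Lemma~\ref{lem:mathieu}(1), with $n=20+k$. If $\P$ is exceptional, then $P=J(W,k)$, where $W$ is the circle containing $A\cup B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:confine}(1), $D\subseteq A\times(W\setminus A)$. If equality holds, then $J(W,k)\subseteq P$, and $P=J(W,k)$ since $G_W$ is maximal in $G$.

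Suppose that equality fails. The group induced by $G_W$ on $W$ is $(k+2)$-transitive, so Lemma~\ref{lem:confine}(2), applied in $J(W,k)$, gives $D=\{a\}\times(W\setminus A)$. This is the neighbourhood of $A$ in the connected tile $Q_Y\cap J(W,k)$. Hence $H$ contains $K=G_Y\cap G_W$. By Lemma~\ref{lem:mathieu}(1), $K$ is maximal in both $G_Y$ and $G_W$. Neither of these lies in $H$, since $P$ contains neither $Q_Y$ nor $J(W,k)$. Therefore
\[
H_Y=H_W=K.
\]

As $K$ is not maximal in $G$, the group $H$ moves $W$. Choose an $H$-image $W'\neq W$ of $W$ with $|W\cap W'|$ as large as possible, and put $N=G_{(W')}$. Since $G_{(W)}\leqslant H$, we have $N\leqslant H$. Given $u,v\in W\setminus W'$, choose $h\in N$ with $u^h=v$. Then $W\cap W^h$ contains both $W\cap W'$ and $v$. So $W^h=W$ by the choice of $W'$, and hence $Y^h=Y$. It follows that $W\setminus W'$ is either contained in $Y$ or disjoint from it.

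Distinct circles share at most $k$ points, so $|W\setminus W'|\geq4>|Y|$. Thus $Y\subseteq W'$, and $N\leqslant H_Y=H_W$. But then $N$ preserves the nonempty proper subset $W\setminus W'$ of $X\setminus W'$, on which it is transitive. This is a contradiction.
\end{proof}

\section{The case $k=3$}

The groups still to be considered for $k=3$ are $M_{11}$ and $\PGammaL(2,8)$, since Lemma~\ref{lem:confine}(2) covers $M_{12}$ and $M_{24}$. An edge stabiliser of $M_{11}$ on $J(11,3)$ has order 4, so a tile with $m$ edges has a stabiliser of order $4m$.

\begin{construction}\label{con:small}\leavevmode
\begin{enumerate}
\item Let $L\cong M_{11}$ be a 3-transitive subgroup of $M_{12}$, and let $\Sigma$ be the subgraph of $J(12,4)$ induced on its orbit of length 165. Each triple lies in $165\cdot4/220=3$ vertices of $\Sigma$. So $\Sigma$ has valency 8 and has 660 edges. As $J(12,4)$ has $12\cdot660$ edges, $\Sigma$ is an $M_{12}$-tile with stabiliser $L$.

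\item The vertices of $J(12,4)$ containing a fixed point induce a copy of $J(11,3)$, on which the point stabiliser $M_{11}$ acts. The intersection $\Pi$ of $\Sigma$ with this copy is an $M_{11}$-tile. It is an induced subgraph with 55 vertices, valency 6 and 165 edges. Its stabiliser has index 12 in $M_{11}$, and so is $\PSL(2,11)$.

\item Let $S\cong S_5$ be the stabiliser in $M_{11}$ of a circle, and let $K\cong A_5$ be its derived group. Apply Construction~\ref{con:petersen} to $K$ on the six points outside the circle. This gives a Petersen graph $Q$ in $J(11,3)$. The group $K$ is transitive on the edges of $Q$, and its edge stabiliser has order 4, so is the full edge stabiliser in $M_{11}$. Thus $Q$ is an $M_{11}$-tile with stabiliser $K$. The images of $Q$ under an overgroup of $K$ together form a tile. The rows of Table~\ref{tab:main} with 2 and 11 Petersen graphs refer to the cubic tiles obtained in this way from overgroups $S_5$ and $\PSL(2,11)$.
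\end{enumerate}
\end{construction}

In the next three statements $G=M_{11}$ and $\Gamma=J(11,3)$. Let $W$ be the circle containing $A\cup B$. Replacing $\Pi$ and $Q$ by images, we assume that both contain $e$, and we keep the notation $K=G_Q<S$.

\begin{lemma}\label{lem:M11blocks}
The proper blocks for $G_A$ on $\Gamma(A)$ that contain $B$ and have at least three cells are
\begin{enumerate}
\item $R$, of size $8$, and one block of size $4$ inside it;
\item $A\times(W\setminus A)$, of size $6$, and the block $C$ of size $3$ inside it;
\item $\Pi(A)$, of size $6$, and the block $Q(A)$ of size $3$ inside it.
\end{enumerate}
Moreover, $Q\subseteq\Pi$ and $\Pi$ is connected.
\end{lemma}

\begin{proof}
Identify $G_A$ with $\GL(2,3)$. The group $G_{A,B}$ is generated by an involution $t$, which is not central because it induces a transposition on $A$. So $t$ has eigenvalues $1$ and $-1$, and maps to a transposition in $\PGL(2,3)\cong S_4$. The proper subgroups of $S_4$ containing a given transposition are the members of one chain $C_2<C_2^2<D_8$ and two copies of $S_3$. Their preimages give a chain of blocks of sizes $2,4,8$ and two blocks of size 6.

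An overgroup of $\la t\ra$ not containing $-1$ meets the normal quaternion subgroup of $\GL(2,3)$ trivially, and so embeds in the quotient $S_3$. If it is larger than $\la t\ra$, it has order 6, and its product with $\la-1\ra$ is one of the two preimages of order 12. It is then generated by $t$ and the unique subgroup of order 3 of that preimage. So there are just two further blocks, both of size 3, one inside each block of size 6.

The sets $A\times(W\setminus A)$ and $\Pi(A)$ are blocks of size 6. They differ, since otherwise the tile $J(W,3)$ would lie in $\Pi$, whereas $30\nmid165$. The blocks $C$ and $Q(A)$ differ because $Q\not\cong K_4$. Since $C\subseteq A\times(W\setminus A)$, we have $Q(A)\subseteq\Pi(A)$, and so $Q\subseteq\Pi$. The component of $\Pi$ containing $Q$ is a tile larger than $Q$. Its number of edges is a multiple of 15 dividing 165, so it is all of $\Pi$.
\end{proof}

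\begin{lemma}\label{lem:M11over}
The orbit of $\Pi$ under $S$ is a pair $\{\Pi,\Pi'\}$, and the maximal subgroups of $G$ containing $K$ are $G_\Pi$, $G_{\Pi'}$ and $S$.
\end{lemma}

\begin{proof}
Consider the 3-transitive action of $G$ on the twelve images of $\Pi$. The group $K$ fixes $\Pi$, but $S$ does not, as $120\nmid660$. So the $S$-orbit of $\Pi$ is a pair $\{\Pi,\Pi'\}$. Comparing orders, $K$ and $S$ are its pointwise and setwise stabilisers. Hence $K$ is primitive on the other ten images.

Let $K\leqslant M<G$, and suppose that $M$ is transitive on the twelve images. Since $|G_\Pi:K|=11$ is prime, $M_\Pi=K$. The fixed points $\Pi,\Pi'$ of $M_\Pi$ then form a block for $M$. The other five blocks in its system contradict the primitivity of $K$. So $M$ is intransitive, and has an orbit inside $\{\Pi,\Pi'\}$. Thus $M$ lies in $G_\Pi$, $G_{\Pi'}$ or $S$. None of these three groups contains another, so each is maximal.
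\end{proof}

\begin{proposition}\label{prop:M11}
If $\P$ is exceptional, then $P$ is $J(W,3)$, or $\Pi$, or a union of $2$ or $11$ Petersen graphs as in Construction~\ref{con:small}(3).
\end{proposition}

\begin{proof}
We go through Lemma~\ref{lem:M11blocks}. If $|D|=6$, then $P$ contains one of the connected tiles $J(W,3)$ and $\Pi$. Their stabilisers are maximal by Lemma~\ref{lem:M11over}, since $G_W$ is conjugate to $S$. So $P$ equals that tile. If $D=Q(A)$, then $P$ is a union of $|H:K|$ images of $Q$, and $H\cong S_5$ or $\PSL(2,11)$ by Lemma~\ref{lem:M11over}.

It remains to exclude $|D|=4$. Here $H_A$ has index 2 in the stabiliser of $R$ in $G_A$, so it has two orbits of length 4 on $R$. The component of $P$ through $e$ lies in $Q_Y\cong K_9$. It therefore has 5 or 9 vertices, and accordingly 10 or 18 edges. This number divides 36, so it is 18. The stabiliser of the component is then a subgroup of $H$ of order 72, with orbits $Y$ and $X\setminus Y$. Since $D\neq R$, the maximal subgroup $H$ is not $G_Y$, so it is transitive on $X$. Thus $72\cdot11$ divides $|H|$, and $|G:H|\leq10$. This is impossible in a simple group of order divisible by 11.
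\end{proof}

We turn to $G=\PGammaL(2,8)$. Its order $1512=84\cdot18$ is the number of arcs of $J(9,3)$.

\begin{construction}\label{con:heawood}
A subgroup of order 7 in $\PSL(2,8)$ fixes two points. Label the other seven by $\Z_7$ so that it acts by translations. Its normaliser in $G$ has order 42 and acts on $\Z_7$ by affine maps. Put $\Delta=\{1,2,4\}$. The affine maps permute the fourteen triples $i+\Delta$ and $j-\Delta$. Two triples of the same kind share one point, while $i+\Delta$ and $j-\Delta$ share two points exactly when $i-j\in\Delta$. So these triples induce the incidence graph of the Fano plane, that is, the Heawood graph. As $J(9,3)$ has $36\cdot21$ edges, this graph is a tile.
\end{construction}

\begin{proposition}\label{prop:ree}
Let $G=\PGammaL(2,8)$ and $\Gamma=J(9,3)$. If $\P$ is exceptional, then $P$ is a $\PSL(2,8)$-orbit or a Heawood graph as in Construction~\ref{con:heawood}.
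\end{proposition}

\begin{proof}
As $G$ is regular on arcs, $|D|=|H_A|$ and $G_e$ is generated by an involution $g$. It lies in $T=\PSL(2,8)$ and fixes a unique point $x$. By Theorem~\ref{thm:dickson}, $H\cap T$ equals $T$, fixes $x$, or is dihedral of twice odd order. In the first case $H=T$ and $P=e^T$.

In the second case $H=G_x$. The group $G_{A\cup B}$ has order $1512/126=12$ and is 2-transitive on $A\cup B$, so it is $A_4$. Its normal four-group contains $g$ and is regular on $A\cup B$. Hence $x$ is the unique fixed point of this four-group, and $x\notin A$. So $G_{A\cup B}\leqslant H$, which gives $C\subseteq D$. But $|D|=|G_{A,x}|=18/6=3$, so $D=C$, a contradiction.

In the third case, the odd-order elements of $H\cap T$ form a nontrivial cyclic group. Its centraliser $Z$ in $T$ is cyclic of order $m=7$ or $9$, and is normalised by $H$. The group $Z$ fixes $9-m$ points and is regular on the rest. We label the latter by $\Z_m$, so that $H$ acts on them by affine maps. Since $|H_A|$ divides 18 and is at least 3, some element $h\colon i\mapsto\lambda i+\mu$ of order 3 in $H$ fixes $A$.

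Suppose that $m=9$. Then $\lambda\equiv1$ and $\mu\equiv0\pmod3$. So $h$ acts as a translation on each residue class modulo 3, and is trivial on at most one class. The triple $A$ is therefore a residue class, and so is its $H$-image $B$. This contradicts $|A\cap B|=2$.

So $m=7$. Now $h$ has two 3-cycles, of the form $i\pm\Delta$, and three fixed points. If $A$ is the set of fixed points, then every vertex of $P$ contains the two fixed points of $Z$. Then $P\subseteq Q_Y$, and maximality gives $D=R$, a contradiction. Hence $A=i\pm\Delta$, and $P$ lies in the Heawood graph of Construction~\ref{con:heawood}. Having valency at least 3, it is the whole of that graph.
\end{proof}

\section{The case $k\geq4$}

Only $M_{12}$ on $J(12,4)$ is left, and we reduce it to Lemma~\ref{lem:M11blocks}.

\begin{proposition}\label{prop:M12}
Let $G=M_{12}$ and $\Gamma=J(12,4)$, and let $W$ be the circle containing $A\cup B$. If $\P$ is exceptional, then $P$ is an image of $\Sigma$, or $P=J(W,4)\cup J(X\setminus W,4)$.
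\end{proposition}

\begin{proof}
We may assume that $\Sigma$ contains $e$. Write $W=Y\cup\{a,b,c\}$. The group $G_{A,B}$ fixes $a,b,c$ and acts faithfully as $S_3$ on $Y$. A nonidentity element of $G$ fixes at most four points, so $G_{A,B}$ is regular on the six points outside $W$. Its only orbits on the grid of length less than 6 are therefore
\[
\{(a,b)\},\quad\{(a,c)\},\quad Y\times\{b\},\quad Y\times\{c\}.
\]
If $|D|=4$, then $D$ contains three cells of a column, and so $D=C$ by \eqref{eq:half}. Hence $|D|=8$ or $16$. Since $D\neq R$ and $G_{A,B}$ is transitive on $Y$, the block $D$ meets all four rows, each in $|D|/4$ cells.

Choose $y\in Y$, and intersect $P$ with the copy of $J(11,3)$ on the vertices containing $y$. The result is a tile for $G_y=M_{11}$ whose neighbourhood at $A$ is $D$ with one row deleted. This has size 6 or 12. By Lemma~\ref{lem:M11blocks} the size is 6, so $|D|=8$, and the six cells lie in $\Sigma(A)$ or in $A\times(W\setminus A)$. These are blocks of size 8, so $D$ is one of them by \eqref{eq:half}.

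Suppose that $D=\Sigma(A)$. The component of $\Sigma$ through $e$ properly contains the connected induced subgraph $\Pi$. Its number of vertices exceeds 55 and divides 165, so $\Sigma$ is connected. Thus $\Sigma\subseteq P$. The stabiliser of $\Sigma$ has index 12, and the simple group $G$ has no proper subgroup of index less than 11. So $P=\Sigma$.

Suppose that $D=A\times(W\setminus A)$. Then $H$ contains $G_W$, whose orbits are $W$ and $X\setminus W$. Both are circles, so some element of $G$ interchanges them, and $G_W$ is not maximal. Hence $H$ is transitive on $X$, and $H_y\neq G_y$. The circle stabiliser $G_{y,W}$ is maximal in $G_y$ by Lemma~\ref{lem:M11over}, so $H_y=G_{y,W}$. Therefore $|H:G_W|=12/6=2$. So $H$ normalises $G_W$ and interchanges its two orbits, and $P$ is as stated.
\end{proof}

\section{The case $k=2$}

Here the grid has two rows. So if $G\leqslant S_n$ and $\P$ is exceptional, then
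\begin{equation}\label{eq:row}
2\leq|D\cap R|<|R|.
\end{equation}
In particular $G_{(A)}$ is imprimitive on $X\setminus A$. By Lemma~\ref{lem:mathieu}(2), $M_{11}$ of degree 12 therefore has no exceptional decomposition. We treat the affine groups next.

\begin{proposition}\label{prop:affine}
Let $k=2$ and let $G$ be as in Theorem~\ref{thm:list}(2). If $\P$ is exceptional, then $P$ is the union of the graphs $J(W',2)\cong K_{2,2,2}$ over a parallel class of planes $W'$.
\end{proposition}

\begin{proof}
Write $G=V\rtimes G_0$, where $V$ is the translation group. We claim that $G_0$ is transitive on ordered triples of independent vectors and primitive on 2-dimensional subspaces. This is standard for $\GL(d,2)$, so let $G_0=A_7<\GL(4,2)$. Its 105 involutions are conjugate, and the 105 transvections generate $\GL(4,2)$. Hence $G_0$ contains no transvection. It is therefore semiregular, and so regular, on the $15\cdot14\cdot12=|A_7|$ independent triples. If it were imprimitive on the 35 subspaces of dimension 2, then $A_7$, or its subgroup $A_6$ of index 7, would have a subgroup of index 5. Neither does, and the claim follows.

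Let $W$ be the plane containing $A\cup B$. By the claim, $G_{(W)}$ is transitive on $X\setminus W$. Lemma~\ref{lem:confine}(1) places $D$ inside the block $A\times(W\setminus A)$ of size 4, and equality holds by \eqref{eq:half}. Thus $G_W\leqslant H$, and so $H\cap V\neq1$. If $V\not\leqslant H$, then $G=HV$ normalises $H\cap V$, which contradicts the irreducibility of $G_0$. So $H$ contains $VG_W$, the stabiliser of the parallel class of $W$. This group is maximal by the claim, and hence equals $H$.
\end{proof}

\section{Completing the case $k=2$: projective groups}

\begin{proposition}\label{prop:projective}
Let $k=2$, and let $G$ be a $3$-transitive group with $T=\PSL(2,q)\leqslant G\leqslant\PGammaL(2,q)$, where $q=p^f\geq4$ and $p$ is prime. If $\P$ is exceptional, then either
\begin{enumerate}
\item $P=J(W,2)$ for a subline $W$ over $\GF(q_0)$, where $q=q_0^r$ with $r$ prime, or
\item $q\equiv1\pmod4$ and $\P$ consists of the two $T$-orbits on edges.
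\end{enumerate}
\end{proposition}

\begin{proof}
First, $G$ contains every map $z\mapsto c-z$. Indeed, these maps lie in $T$ unless $q\equiv3\pmod4$. In that case $f$ is odd, so $\PGL(2,q)/T$ is the only subgroup of order 2 in $\PGammaL(2,q)/T\cong C_2\times C_f$. The group $G/T$ has even order, as it interchanges the two $T$-orbits on ordered triples. So $\PGL(2,q)\leqslant G$.

We may take $Y=\{\infty\}$ and $A=\{\infty,a\}$. By \eqref{eq:row}, $D$ contains $B=\{\infty,b\}$ and another vertex $\{\infty,b'\}$. The maps
\[
t\colon z\mapsto a+b-z,\qquad t'\colon z\mapsto a+b'-z
\]
each reverse an edge of $P$, so they lie in $H$. Their product is a nontrivial translation. Thus $p$ divides the order of $K=H\cap T$. If $p=2$, then $t$ and $t'$ generate a four-group in $K$, which rules out case (2) of Theorem~\ref{thm:dickson}. If $K$ fixed a point, then $\infty$ would be its only fixed point, giving $H=G_\infty$ and $D=R$. So case (3) or (4) of that theorem holds.

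Let $W$ be the set of points fixed by some element of order $p$ in $K$. It contains $\infty$ and is $H$-invariant. In case (3) it is a subline over $\GF(q_0)$. In case (4) the same holds with $q_0=9$: the ten subgroups of order 3 in $A_5$ have distinct fixed points, since two with the same fixed point would commute.

\smallskip
\emph{Suppose that $W\neq X$.} After an affine change of coordinate, we have $W=\GF(q_0)\cup\{\infty\}$. We claim that $a\in W$. If $D$ meets both rows, then an element of $H_A$ interchanges $\infty$ and $a$, and the claim follows. Otherwise $R$ contains at least three cells of $D$. As $T_{\infty,a}$ has at most two orbits on $R$, some nonidentity element $h\in T_{\infty,a}$ maps one cell of $D$ to another. Then $h\in H$, so $h$ preserves $W$ and has the form $z\mapsto\lambda z+\mu$ with $\lambda,\mu\in\GF(q_0)$. Its fixed point $a=\mu/(1-\lambda)$ lies in $W$, as claimed.

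Every vertex of $P$ is an $H$-image of $A$, so $P\subseteq J(W,2)$. The latter is a proper tile, so equality holds. A field strictly between $\GF(q_0)$ and $\GF(q)$ would give a larger proper tile. Hence (1) holds.

\smallskip
\emph{Suppose that $W=X$.} Then either $K=T$, or $q=9$ and $K\cong A_5$. In the second case $G=HT$, and the elements of order 3 in $K$ are all conjugate in $K$. So $G$ preserves the $T$-class containing them. However, $T\cong A_6$ has two classes of elements of order 3, and each contains a translation. These classes are fused in $G$, because $G_{\infty,0}$ is transitive on the nontrivial translations. This contradiction shows that $T\leqslant H$.

So $T$ is not edge-transitive. It has index at most 2 in $\PGL(2,q)$, which is edge-transitive with edge stabiliser $\la t\ra$. Hence $q$ is odd, $t\in T$, and $T$ has exactly two orbits on edges, which must be the divisors. Finally, $t\in T$ means that $-1$ is a square, so (2) holds.
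\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|D|\leq2$, then (1) holds. This includes the case $n=4$, where $|D|$ is a proper divisor of 4. So let $n\geq5$. By Proposition~\ref{prop:groups}, $G\cap S_n$ is arc-transitive. If $D=R$ or $C$, then Lemma~\ref{lem:local}(2), applied to this group, shows that the components of $P$ are copies of $K_{n-k+1}$ or of $K_{k+1}$. Thus (2) holds.

Otherwise $\P$ is exceptional, and we go through Proposition~\ref{prop:groups}. The groups containing $A_n$ are covered by Proposition~\ref{prop:alt}. Lemma~\ref{lem:confine}(2) excludes $M_{11}$, $M_{12}$, $M_{23}$ and $M_{24}$ in their natural actions when $k=2$, and excludes $M_{12}$ and $M_{24}$ when $k=3$. The group $M_{11}$ of degree 12 is excluded by \eqref{eq:row}. All remaining cases are covered by Propositions~\ref{prop:large}, \ref{prop:M11}, \ref{prop:ree}, \ref{prop:M12}, \ref{prop:affine} and \ref{prop:projective}. Every outcome is a row of Table~\ref{tab:main}, so (3) holds.
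\end{proof}

\end{document}
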